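# The optimal bound for the Krull dimension over rigid solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myasnikov and Romanovskiy proved that the affine space $A^m$ over a finitely generated $n$-rigid group has dimension at most $(m+1)^n$. We determine the best possible bound for rigid groups. For $n\ge2$ it is
$$(m+1)^{n-2}\bigl(2m+1+(m-1)\lfloor m/2\rfloor\bigr)-1 .$$
This is the exact dimension for every 2-rigid group and every divisible rigid group. For iterated wreath products it is exact up to $O(m^{n-2})$. For every $n$-rigid group, in particular every free solvable group of derived length $n$, the dimension of $A^m$ has order $m^n$.

## 1. Introduction

A group $A$ is **$n$-rigid** if it has a normal series $A=A_1>\dots>A_{n+1}=1$ whose factors $A_i/A_{i+1}$ are abelian and torsion-free as right $\mathbb Z[A/A_i]$-modules. The series is unique, and $n$ is the derived length. Free solvable groups and iterated wreath products of torsion-free abelian groups are rigid [MR].

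Call $A$ **split** if each $A_i/A_{i+1}$ has a complement in $A/A_{i+1}$. Iterated wreath products are split. A factor $A_i/A_{i+1}$ is **divisible** if every nonzero element of $\mathbb Z[A/A_i]$ acts on it surjectively, and $A$ is divisible if all its factors are. Divisible $n$-rigid groups exist for all $n$: start with $\mathbb Q$ and repeatedly replace $B$ by $B\ltimes Q(B)$, where $Q(B)$ is the division ring of fractions of $\mathbb ZB$.

Elements of $A[X]=A*F(X_1,\dots,X_m)$ are called words. The solution sets of equations $w=1$ form a subbasis of closed sets for the Zariski topology on $A^m$ [BMR]. A **variety** is a nonempty irreducible closed set. The dimension of a closed set is the supremum of the lengths $r$ of chains $Z_0\subsetneq\dots\subsetneq Z_r$ of varieties in it. The dimension of a variety is the Krull dimension of its coordinate group [MR, §3].

### Known results

For finitely generated $A$, Myasnikov and Romanovskiy [MR, §7] attach to each variety $Z\subseteq A^m$ a vector $\alpha(Z)\in\{0,\dots,m\}^n$. They show that it increases lexicographically with $Z$, and deduce
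$$\dim A^m\le (m+1)^n .$$
I know of no later improvement of this count.

Romanovskii subsequently proved that all rigid groups are equationally Noetherian [R1]. He also described varieties over divisible rigid groups [R2], proved that $A^m$ is irreducible [R3], and computed Morley ranks over divisible rigid groups [R5, R6]. Morley rank is a different, ordinal-valued invariant. See [R4] for a survey.

In the metabelian case, Remeslennikov [Re] estimated dimensions over free metabelian groups. Varieties in one variable over these groups and over wreath products are treated in [RR]. Remeslennikov and Timoshenko [RT] computed the coefficient-free dimensions of these groups, which are defined by chains of epimorphisms. The case $n=2$ below should be viewed as a counterpart of their work for equations with coefficients.

### New results

The vector $\alpha(Z)$ is defined for arbitrary rigid groups in §3. For $n\ge 2$, $m\ge1$ and $\alpha\in\{0,\dots,m\}^n$, put
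$$h(\alpha)=(m+1)^{n-2}\Bigl(\alpha_1+\alpha_2+(m-1)\Bigl\lfloor\frac{\alpha_1}2\Bigr\rfloor\Bigr)+\sum_{i=3}^n\alpha_i(m+1)^{n-i}.$$
The maximum of $h$ is
$$\Delta(n,m)=h(m,\dots,m)=\begin{cases}\frac12(m+2)(m+1)^{n-1}-1,& m\text{ even},\\[2pt] \frac12(m+1)^n+(m+1)^{n-2}-1,& m\text{ odd}.\end{cases}$$

**Theorem 1.** *Let $A$ be an $n$-rigid group, $n\ge2$.*

*(a) Every variety $Z\subseteq A^m$ satisfies $\dim Z\le h(\alpha(Z))$. In particular, $\dim A^m\le\Delta(n,m)$.*

*(b) Suppose that $A_i/A_{i+1}$ is divisible for all $i\ge3$, as is the case if $n=2$ or if $A$ is divisible. Then for every $\alpha\in\{0,\dots,m\}^n$ there is a variety $Z$ with $\alpha(Z)=\alpha$ and $\dim Z=h(\alpha)$. In particular, $\dim A^m=\Delta(n,m)$.*

**Theorem 2.** *Let $A$ be an $n$-rigid group, $n\ge2$.*

*(a) If $A$ is split, then $\dim A^m\ge\Delta(n,m)-2(n-2)(m+1)^{n-2}$.*

*(b) In all cases, $\dim A^m\ge2\lfloor m/n\rfloor^n$.*

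Thus $\Delta(n,m)$ is the optimal bound for every pair $(n,m)$. Theorem 2(a), applied to $\mathbb Z\wr(\mathbb Z\wr\cdots)$, shows that its terms of order $m^n$ and $m^{n-1}$ are optimal even for finitely generated groups. Theorem 2(b) shows that the topology determines the derived length:
$$n=\lim_{m\to\infty}\frac{\log\dim A^m}{\log m}.$$
For a nonabelian free metabelian group, the dimensions of $A,A^2,A^3,\dots$ are $2,5,8,14,18,\dots$. We do not determine the exact dimension for free solvable groups or iterated wreath products of derived length at least 3.

**Method.** A variety over $A$ is generically a family of affine subspaces over a variety in $(A/A_n)^m$. On passing to a subvariety with a smaller base, the fibre dimension may increase. We show that this cannot happen across a codimension-one step in an abelian base. In the other cases we make it happen, using graphs of rational functions that take the form $0/0$ along the smaller base.

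## 2. Preliminaries

Modules are right modules unless stated otherwise, and $\omega(G)$ is the augmentation ideal of $\mathbb ZG$. We use three known facts.

**(F1)** If $G$ is torsion-free and solvable, then $\mathbb ZG$ is a left and right Ore domain [KLM].

Its division ring of fractions is denoted by $Q(G)$, and $\operatorname{rk}M=\dim (M\otimes Q(G))$. By clearing left denominators, every finitely generated torsion-free module embeds in a free module. A submodule $L\le M$ is **saturated** if $M/L$ is torsion-free. The saturation of $L$ is the preimage of the torsion submodule of $M/L$.

**(F2)** Over a rigid group, every system of equations in finitely many variables is equivalent to a finite subsystem [R1]; see also [R3].

**(F3)** Let $E\to H$, $w\mapsto\bar w$, be an epimorphism of groups with kernel $R$. Put $M=\omega(E)\otimes_{\mathbb ZE}\mathbb ZH$ and $\nabla w=(w-1)\otimes1$. Then $\nabla(uw)=(\nabla u)\bar w+\nabla w$, and there is an exact sequence of $\mathbb ZH$-modules [HS, Theorem VI.6.3]
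$$0\to R/[R,R]\xrightarrow{\ \nabla\ }M\xrightarrow{\ \sigma\ }\mathbb ZH,\qquad\sigma(\nabla w)=\bar w-1 .$$
This is the Magnus splitting used in [MR, §4].

Let $I(Z)$ be the set of words that vanish, that is, equal $1$, on $Z$. Two facts follow directly from the definition of the topology. A variety $Z$ is the solution set of $I(Z)$. A nonempty set $Z$ is irreducible if and only if any finitely many words outside $I(Z)$ are simultaneously nontrivial at some point of $Z$.

A property holds **generically** on a variety if it holds on a nonempty open subset.

### Notation

Let $A$ be $n$-rigid, $n\ge1$. Put $V=A_n$ and $B=A/V$. We write $V$ additively when it is regarded as a module, and we fix $0\ne c\in V$. The projection $\pi:A^m\to B^m$ is continuous, because $w(x)\in V$ is equivalent to $[w(x),c]=1$. We say that a variety $Z\subseteq A^m$ **lies over** the variety $\overline{\pi Z}$.

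Applying (F3) to $A\to B$ gives a derivation $d:A\to D$ and an exact sequence $0\to V\to D\xrightarrow{\sigma}\mathbb ZB$. So $D$ is torsion-free, and $d(gv)=d(g)+v$ for $v\in V$.

Let $Y\subseteq B^m$ be a variety. Let $H=H_Y$ be the group of functions $Y\to B$ given by words. It is torsion-free and solvable, and it contains $B$ as the constant functions. Let $R_Y$ be the kernel of $A[X]\to H$. For a $\mathbb ZB$-module $E$, elements of $E\otimes_{\mathbb ZB}\mathbb ZH$ define functions $Y\to E$.

**Lemma 3.** *If $E$ is torsion-free, every nonzero element of $E\otimes_{\mathbb ZB}\mathbb ZH$ is generically nonzero on $Y$. In particular, this $\mathbb ZH$-module is torsion-free.*

*Proof.* Finitely many distinct elements of $H$ generically take distinct values. This proves the claim for $E=\mathbb ZB$, and hence for free $E$. In general we may assume that $E$ is finitely generated and embed it in a free module. Tensoring preserves this embedding, since $\mathbb ZH$ is free over $\mathbb ZB$. ∎

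Apply (F3) to $A[X]\to H$. Since $A[X]$ is a free product, the resulting module is
$$M_Y=D_Y\oplus\bigoplus_{i=1}^m(\nabla X_i)\,\mathbb ZH,\qquad D_Y=D\otimes_{\mathbb ZB}\mathbb ZH,$$
where the last $m$ summands are free. It is torsion-free by Lemma 3. Write its elements as $\xi=\xi_0+\sum_i(\nabla X_i)\xi_i$, and put $\ell(\xi)=(\xi_1,\dots,\xi_m)$.

For $x\in\pi^{-1}Y$ and $y=\pi x$, define
$$\xi(x)=\xi_0(y)+\sum_i d(x_i)\,\xi_i(y)\in D .$$
For $w\in A[X]$, $u\in\mathbb ZH$ and $v\in V^m$ we have
$$\begin{aligned}(\nabla w)(x)&=d(w(x)),&(\xi u)(x)&=\xi(x)u(y),\\ \sigma(\xi(x))&=(\sigma\xi)(y),&\xi(xv)&=\xi(x)+\textstyle\sum_i v_i\xi_i(y).\end{aligned}\tag{1}$$
The first identity holds because both sides are derivations in $w$ that agree on generators. The others are immediate. In particular, if $w\in R_Y$, then $w$ and $\nabla w$ have the same zeros in $\pi^{-1}Y$.

## 3. Varieties as systems of linear equations

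Call a submodule $L\le M_Y$ **consistent** if the common zeros of any finite subset of $L$ project onto a dense subset of $Y$. By Lemma 3 and (1), a consistent $L$ satisfies $L\cap D_Y=0$ and $\sigma L=0$. Hence $\ell$ embeds $L$ in $(\mathbb ZH)^m$. Also, by (F3), every element of $L$ has the form $\nabla w$ with $w\in R_Y$.

The following description is in the spirit of [R2], but it needs no divisibility.

**Proposition 4.** *The map $Z\mapsto L(Z)=\{\xi\in M_Y:\xi|_Z=0\}$ is an inclusion-reversing bijection from the varieties over $Y$ to the saturated consistent submodules of $M_Y$. Its inverse takes a submodule to its zero set in $\pi^{-1}Y$.*

*Proof.* Let $Z$ lie over $Y$. Clearly $L(Z)$ is consistent. Since $I(Z)\subseteq R_Y$, the zero set of $L(Z)$ is $Z$. Suppose that $\xi u\in L(Z)$ with $u\ne0$. Then $\sigma\xi=0$, so $\xi=\nabla w$ with $w\in R_Y$. The word $w$ vanishes at every $x\in Z$ with $u(\pi x)\ne0$. It therefore vanishes generically on $Z$, and hence on all of $Z$. So $L(Z)$ is saturated.

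Conversely, let $L$ be saturated and consistent, and let $Z$ be its zero set. Then $Z$ is closed. By (F2) it is the zero set of a finite subset of $L$, so $\pi Z$ is dense in $Y$. Put $Z_y=Z\cap\pi^{-1}(y)$.

*Claim. If $\eta\in M_Y\setminus L$, there is a nonempty open $U\subseteq Y$ such that $\eta$ is not identically zero on $Z_y$ for any $y\in U\cap\pi Z$.*

Suppose first that $\ell(\eta)u=\ell(\xi)$ for some $u\ne0$ and $\xi\in L$. Then $\delta=\eta u-\xi$ lies in $D_Y$, and it is nonzero because $L$ is saturated. On $Z_y$ we have $\eta(x)u(y)=\delta(y)$, so Lemma 3 applies.

Otherwise $\ell(\eta)$ lies outside the $Q(H)$-span of $\ell(L)$. Choose a linear functional separating them and clear left denominators. This gives $\rho_1,\dots,\rho_m\in\mathbb ZH$ with $\sum\rho_i\xi_i=0$ for all $\xi\in L$ and $\sum\rho_i\eta_i\ne0$. For $x\in Z_y$ put $v_i=c\rho_i(y)$. By (1), $xv\in Z_y$ and
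$$\eta(xv)-\eta(x)=c\,\Bigl(\sum\rho_i\eta_i\Bigr)(y).$$
This is generically nonzero, which proves the claim.

The claim gives $L(Z)=L$. It remains to prove that $Z$ is irreducible. Take finitely many words outside $I(Z)$. Those outside $R_Y$ are nontrivial on the whole fibre over a generic $y$. For the others, the claim applies to $\nabla w$. So we may fix $y\in\pi Z$ such that words of the first kind have no zero on $Z_y$, and no word of the second kind vanishes identically on $Z_y$.

Now $Z_y$ is a coset of a subgroup of $V^m$. Words of the second kind give nonzero affine maps from it to the torsion-free group $D$. Finitely many such maps are simultaneously nonzero somewhere, by induction on their number. Indeed, if $v$ works for the first $j-1$ maps and $v'$ for the $j$-th, then each of these $j$ maps vanishes at $v+r(v'-v)$ for at most one $r\in\mathbb Z$. ∎

Define the **fibre dimension** of a variety $Z$ over $Y$ by
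$$e(Z)=m-\operatorname{rk}L(Z)\in\{0,\dots,m\}.$$
Put $\alpha(Z)=(e(Z))$ if $n=1$, and $\alpha(Z)=(\alpha(Y),e(Z))$ if $n\ge2$. A one-point variety $\{x\}$ has $e=0$, because the elements $\nabla(X_ix_i^{-1})$ are independent.

For finitely generated $A$, this is the vector defined in [MR]. Indeed, the last term of the rigid series of the coordinate group is $R_Y/I(Z)\cong\ker\sigma/L(Z)$, which has rank $\operatorname{rk}V+e(Z)$.

**Corollary 5.** *(a) If $Z'\subsetneq Z$ both lie over $Y$, then $e(Z')<e(Z)$.*

*(b) Every variety $Z$ over $Y$ begins a chain of $m+1-e(Z)$ varieties over $Y$ that ends with $\pi^{-1}Y$. Their fibre dimensions are $e(Z),\dots,m$.*

*Proof.* Part (a) holds because $L(Z')/L(Z)$ is nonzero and torsion-free. For (b), take a flag of saturated submodules of $L(Z)$, one of each rank. Submodules of a consistent module are consistent. ∎

By (a) and induction, $\alpha$ is strictly increasing for the lexicographic order. This recovers the fact that a chain in $A^m$ has at most $(m+1)^n$ members.

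## 4. The upper bound

**Lemma 6.** *Let $n=2$. Let $Z'\subseteq Z$ be varieties over $Y'\subseteq Y$, with $e(Y)=e(Y')+1$. Then $e(Z')\le e(Z)$.*

*Proof.* Put $H=H_Y$ and $H'=H_{Y'}$. Apply §3 to the abelian group $B$. It gives $H=(B\oplus\mathbb Z^m)/L(Y)$, and likewise for $H'$. So the kernel of $H\to H'$ has rank one.

Evaluation at a point of $Y'$ gives compatible decompositions $H=B\times T$ and $H'=B\times T'$, with $T,T'$ free abelian of finite rank. Hence the kernel is an infinite cyclic group $\langle t\rangle$, and $H\cong H'\times\langle t\rangle$. The localization $\mathcal O$ of $\mathbb ZH$ at the prime ideal $(t-1)$ is therefore the discrete valuation ring $Q(H')[t]_{(t-1)}$.

Let $L=L(Z)$. Since $L\otimes\mathcal O$ embeds in $\mathcal O^m$, it is free of rank $\operatorname{rk}L$. Consequently $L/L(t-1)$ has rank $\operatorname{rk}L$ over $\mathbb ZH'$.

Since $L$ is saturated, $L\cap M_Y(t-1)=L(t-1)$. Thus $L/L(t-1)$ embeds in $M_Y/M_Y(t-1)=M_{Y'}$. Its image vanishes on $Z'$, so $\operatorname{rk}L(Z')\ge\operatorname{rk}L$. ∎

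**Proof of Theorem 1(a).** Since $h$ takes nonnegative integer values, it suffices to show that $Z'\subsetneq Z$ implies $h(\alpha(Z'))<h(\alpha(Z))$. Let $Z'$ and $Z$ lie over $Y'\subseteq Y$. If $Y'=Y$, apply Corollary 5(a). So assume $Y'\ne Y$.

Let $n=2$. If $e(Y)=e(Y')+1$, apply Lemma 6. If $e(Y)\ge e(Y')+2$, then $h$ increases by at least $2-m+(m-1)=1$.

Let $n\ge3$. Then $h(\alpha(Z))=(m+1)h(\alpha(Y))+e(Z)$. By induction, the first summand increases by at least $m+1$. The second decreases by at most $m$. ∎

## 5. Making the fibre dimension jump

In this section $n\ge2$, $Y'\subsetneq Y$ are varieties in $B^m$, and $H=H_Y$. We look for varieties over $Y$ that have small fibre dimension and contain all of $\pi^{-1}Y'$.

We use the following notation:

- $J$ is the ideal of elements of $\mathbb QH$ that vanish on $Y'$.
- $W\le H$ consists of the functions with values in $B_{n-1}=A_{n-1}/V$.
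- $N\le W$ consists of the elements of $W$ that are trivial on $Y'$.

Both $W$ and $N$ are abelian normal subgroups of $H$, and $N\cap B=1$.

Call $f=p(t-1)^{-1}\in Q(H)$ **indeterminate along $Y'$** if $1\ne t\in N$ and there is a finitely generated subgroup $T\le W$ containing $t$ such that $p\in\mathbb ZT\cap J$, and $p$ and $t-1$ are coprime in the Laurent polynomial ring $\mathbb QT$. For example, $(u-1)(t-1)^{-1}$ is indeterminate along $Y'$ if $t,u\in N$ are independent over $\mathbb Z$.

**Lemma 7.** *If $n\ge3$, then $N$ has infinite rank as an abelian group. In particular, there is an element that is indeterminate along $Y'$.*

*Proof.* Take $1\ne w\in H$ that is trivial on $Y'$. If $w\notin W$, replace it by $[w,b]$ with $1\ne b\in B_{n-1}$. This commutator is nontrivial by rigidity of $B$. So we may assume $1\ne w\in N$.

Take $a\in B\setminus B_{n-1}$ and $y\in Y$ with $w(y)\ne1$. By rigidity, the conjugates of $w(y)$ by the powers of $a$ are independent over $\mathbb Z$. Hence so are the corresponding conjugates of $w$. ∎

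Put $\hat D=D\otimes_{\mathbb ZB}Q(B)$ and $\hat D_Y=\hat D\otimes_{\mathbb ZB}Q(H)=D\otimes_{\mathbb ZB}Q(H)$. By Lemma 3,
$$D_Y\subseteq\hat D\otimes_{\mathbb ZB}\mathbb ZH\subseteq\hat D_Y .$$
The middle module is a $\mathbb Q$-vector space, and $\hat D_Y/D_Y$ is a torsion module.

Identify functions on $Y$ that agree generically. By Lemma 3, evaluation sends nonzero elements of $\mathbb ZH$ to invertible $Q(B)$-valued functions. It therefore extends to $Q(H)$ and to $\hat D_Y$. Thus any identity in $\hat D_Y$ holds generically on $Y$ after evaluation.

**Lemma 8.** *Let $f$ be indeterminate along $Y'$, and let $\epsilon\in\hat D$. Suppose that $\xi\in M_Y$ satisfies*
$$\xi_0+\epsilon\sum_{i=1}^m(X_i-1)\xi_i+c\sum_{i=1}^mf^i\xi_i=0\quad\text{in }\hat D_Y.\tag{2}$$
*Then $\xi$ vanishes on $\pi^{-1}Y'$.*

*Proof.* Put $s=\sum_{i=1}^m f^i\xi_i$.

*Step 1: $s\in\mathbb QH$.* Choose a $Q(B)$-linear map $\lambda:\hat D\to Q(B)$ with $\lambda(c)=1$. Apply the induced map $\hat D_Y\to Q(H)$ to (2). It shows that $s$ is a finite sum of elements of $Q(B)\cdot\mathbb ZH$. So $\beta s\in\mathbb ZH$ for some $0\ne\beta\in\mathbb ZB$.

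Since $N$ is normal, $S=\sum_{g\in H}Q(N)g$ is a subring of $Q(H)$. It contains $f$, and hence $s$. Let $g$ run over a transversal of $N$ in $H$. Clearing denominators shows that $S=\bigoplus_g Q(N)g$, so
$$S/\mathbb QH=\bigoplus_g\bigl(Q(N)/\mathbb QN\bigr)g .$$
Left multiplication by $B$ permutes these summands freely, because $B\cap N=1$. Thus $S/\mathbb QH$ is a free left $\mathbb QB$-module. Since $\beta$ kills the class of $s$, this class is zero.

*Step 2: $s,\xi_1,\dots,\xi_m\in J$.* We first show that if $\sum_{i=0}^kf^iu_i=0$ with $u_i\in\mathbb QT$, then all $u_i$ lie in the ideal $(p,t-1)$ of $\mathbb QT$. This is clear for $k=0$. For $k>0$, multiplying by $(t-1)^k$ shows that $t-1$ divides $p^ku_k$. By coprimality, $u_k=(t-1)v$ for some $v\in\mathbb QT$. Then $f^ku_k=f^{k-1}pv$, and induction applies with $u_{k-1}+pv$ in place of $u_{k-1}$.

Now decompose $s$ and $\xi_1,\dots,\xi_m$ according to $\mathbb QH=\bigoplus_{Tg}\mathbb QT\,g$. The relation $-s+\sum f^i\xi_i=0$ holds in each component separately, as one sees after multiplying on the left by $(t-1)^m$. So all these elements lie in $(p,t-1)\mathbb QH\subseteq J$.

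*Step 3.* By Step 1, equation (2) is an identity
$$\xi_0+\epsilon\sum_i(X_i-1)\xi_i+cs=0$$
in $\hat D\otimes_{\mathbb ZB}\mathbb ZH$. It can therefore be evaluated at every point of $Y$. For $y\in Y'$, Step 2 gives $s(y)=\xi_1(y)=\dots=\xi_m(y)=0$. Hence $\xi_0(y)=0$ as well. ∎

**Proposition 9.** *Let $f=p(t-1)^{-1}$ be indeterminate along $Y'$. Let $C\le A$ satisfy $C\cap V=1$, and let $\bar C$ be its image in $B$.*

*(a) Suppose that $Y$ has a dense set of points $y\in\bar C^m$ with $t(y)\ne1$ and $cf(y)^i\in V$ for $1\le i\le m$. Then some variety $Z\supseteq\pi^{-1}Y'$ over $Y$ has $e(Z)=0$.*

*(b) Suppose that $1\le k\le m$ and that $y_1,\dots,y_k\in\bar C$ for all $y\in Y$. Then some variety $Z\supseteq\pi^{-1}Y'$ over $Y$ has $e(Z)=m-k+1$.*

*Proof.* The rule $\bar g-1\mapsto d(g)$, for $g\in C$, defines a $\mathbb Z\bar C$-homomorphism $\omega(\bar C)\to\hat D$. Since $\hat D$ is a vector space over $Q(\bar C)$, it extends to a $Q(\bar C)$-linear map $Q(\bar C)\to\hat D$. Let $\epsilon$ be the image of $1$. Then
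$$d(g)=\epsilon(\bar g-1)\qquad(g\in C).$$
Define homomorphisms $\varphi:M_Y\to\hat D_Y$ and $\psi:M_Y\to Q(H)$ by
$$\varphi(\xi)=\xi_0+\epsilon\sum_{i=1}^m(X_i-1)\xi_i,\qquad\psi(\xi)=\sum_{i=1}^mf^i\xi_i .$$

(a) Let $L=\ker(\varphi+c\psi)$, a saturated submodule. Since $\hat D_Y/D_Y$ is torsion, every vector of $(\mathbb ZH)^m$ lies in $\ell(L)$ after multiplication by a nonzero scalar. So $\operatorname{rk}L=m$.

For $y$ in the given dense set, let $x_i$ be the lift of $y_i$ to $C$, multiplied on the right by the element $cf(y)^i$ of $V$. Then $d(x_i)=\epsilon(y_i-1)+cf(y)^i$. Thus $\xi(x)$ is the value at $y$ of the left side of (2). For any finitely many $\xi\in L$, these values vanish on a nonempty open subset of $Y$. So $L$ is consistent.

(b) Let
$$L=\{\xi:\ \varphi(\xi)=0,\ \psi(\xi)=0,\ \xi_i=0\text{ for }i>k\}.$$
It is saturated. The condition $\psi=0$ is one nontrivial linear condition on $(\xi_1,\dots,\xi_k)$, and $\hat D_Y/D_Y$ is torsion. So $\operatorname{rk}L=k-1$.

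Lift $y\in Y$ to a point $x$ with $x_1,\dots,x_k\in C$. For $\xi\in L$ we get $\xi(x)=\varphi(\xi)(y)=0$. So $L$ is consistent.

In both cases, the zero set $Z$ of $L$ is a variety over $Y$ by Proposition 4. Every element of $L$ satisfies (2), so $Z\supseteq\pi^{-1}Y'$ by Lemma 8. ∎

For split groups that are not divisible, the next lemma supplies the integrality needed in Proposition 9(a).

**Lemma 10.** *Let $n\ge3$. Suppose that $Y''\subsetneq Y'\subsetneq Y$ are varieties in $B^m$ over the same variety $P\subseteq(B/B_{n-1})^m$. Then there is an $f$, indeterminate along $Y'$, whose values are defined and lie in $\mathbb ZB$ on a dense subset of $Y$.*

*Proof.* We apply §3 to the group $B$ and the base $P$. Choose words $t\in I(Y')\setminus I(Y)$ and $g\in I(Y'')\setminus I(Y')$. Both lie in $R_P$. We have $\nabla t\in L(Y')\setminus L(Y)$ and $\nabla g\in L(Y'')\setminus L(Y')$. By saturation, $\nabla t$ and $\nabla g$ are linearly independent modulo $L(Y)$.

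For $j\ge1$, let $L_j$ be the saturation of $L(Y)+(\nabla g-j\nabla t)\mathbb ZH_P$ in $M_P$. It lies in $L(Y'')$, so it is consistent. It defines a variety $Y^{(j)}\subseteq Y$ over $P$, on which $g=t^j$.

By independence, $L_j\cap L_{j'}=L(Y)$ for $j\ne j'$. So a word outside $I(Y)$ vanishes on at most one $Y^{(j)}$. Since each $Y^{(j)}$ is irreducible, every nonempty basic open subset of $Y$ meets some $Y^{(j)}$. Thus $\bigcup_jY^{(j)}$ is dense in $Y$.

As elements of $H$, we have $1\ne t\in N$ and $g\in W\setminus N$. They are independent over $\mathbb Z$, because $H$ and $H_{Y'}$ are torsion-free. By Lemma 7, choose $u\in N$ such that $t,g,u$ are independent. Then
$$f=(g-1)(u-1)(t-1)^{-1}$$
is indeterminate along $Y'$, with $T=\langle t,g,u\rangle$. At points of $Y^{(j)}$ where $t\ne1$, it has the same value as $(1+t+\dots+t^{j-1})(u-1)$. ∎

## 6. The lower bounds

All our chains are built in the same way. Let $Y_0\subsetneq\dots\subsetneq Y_r$ be varieties in $B^m$. Suppose that $Z_j$ lies over $Y_j$, and that $Z_j\supseteq\pi^{-1}Y_{j-1}$ for $j\ge1$. Concatenating the chains of Corollary 5(b) gives

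$$\text{a chain in }A^m\text{ with }m+1-e(Z_j)\text{ members over each }Y_j.\tag{3}$$

If $Y_0$ is a point, we take $Z_0$ to be a point, so that $e(Z_0)=0$. A chain of maximal length in a closed set always begins with a point.

### Proof of Theorem 1(b) for $n=2$

Take $a\in A\setminus V$ and put $C=\langle a\rangle$. For $0\le j\le m$ let $Y_j=B^j\times\{1\}^{m-j}$. Consider its points
$$y^{(r)}=(\bar a^{\,r},\bar a^{\,r^2},\dots,\bar a^{\,r^j},1,\dots,1),\qquad r\ge1.$$
A word function on $Y_j$ has the form $bX_1^{\nu_1}\cdots X_j^{\nu_j}$. Unless $b=1$ and all $\nu_i=0$, it vanishes at $y^{(r)}$ for only finitely many $r$. Hence $Y_j$ is a variety with $e(Y_j)=j$, and the points $y^{(r)}$ are dense in it.

For $j\ge2$, the element $f=(X_j-1)(X_{j-1}-1)^{-1}$ is indeterminate along $Y_{j-2}$, and $f(y^{(r)})\in\mathbb ZB$. Proposition 9(a) gives a variety $Z_j\supseteq\pi^{-1}Y_{j-2}$ over $Y_j$ with $e(Z_j)=0$. For $j=0,1$, the same construction with $f=0$, that is, with $L=\ker\varphi$, gives a variety $Z_j$ over $Y_j$ with $e(Z_j)=0$.

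Apply (3) to the chains $Y_0\subsetneq Y_2\subsetneq\cdots$ and $Y_1\subsetneq Y_3\subsetneq\cdots$. In the second case, add a point of $Z_1$ at the bottom. Every pair $(j,e)\in\{0,\dots,m\}^2$ occurs as $\alpha(Z)$ for a member $Z$ of one of the two resulting chains, with
$$(m+1)\lfloor j/2\rfloor+(j\bmod2)+e=h(j,e)$$
predecessors. By Theorem 1(a), $\dim Z=h(j,e)$. ∎

### Proof of Theorem 1(b) for $n\ge3$

We first check that $V$ has a complement in $A$. Since $V$ is divisible, it is the kernel of $\sigma:\hat D\to Q(B)$. Take $a\in A\setminus V$ and put $\epsilon=d(a)(\bar a-1)^{-1}$, so that $\sigma\epsilon=1$. Then
$$C=\{g\in A: d(g)=\epsilon(\bar g-1)\}$$
is a subgroup with $C\cap V=1$. For any $g\in A$, the element $v=\epsilon(\bar g-1)-d(g)$ lies in $V$, and $gv\in C$. So $\bar C=B$.

Write $\alpha=(\beta,e)$. By induction there is a chain $Y_0\subsetneq\dots\subsetneq Y_r$ in $B^m$ with $Y_0$ a point, $\alpha(Y_r)=\beta$ and $r=h(\beta)$. For each step $Y_{j-1}\subsetneq Y_j$, Lemma 7 gives an indeterminate element $f$. The hypothesis of Proposition 9(a) holds wherever $t\ne1$, because $\bar C=B$ and $V$ is divisible.

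So (3) applies with all $e(Z_j)=0$. The member over $Y_r$ of fibre dimension $e$ has $(m+1)r+e=h(\alpha)$ predecessors. Theorem 1(a) shows that its dimension is exactly $h(\alpha)$. ∎

### Proof of Theorem 2(a)

The case $n=2$ follows from Theorem 1. Let $n\ge3$, and let $C$ be a complement of $V$. Take a chain $Y_0\subsetneq\dots\subsetneq Y_r$ in $B^m$ with $r=\dim B^m$.

By Lemma 7 and Proposition 9(b) with $k=m$, we can choose the varieties in (3) with $e(Z_j)\le1$. If $Y_{j-2},Y_{j-1},Y_j$ lie over the same variety, then Lemma 10 and Proposition 9(a) allow $e(Z_j)=0$.

The varieties over which the $Y_j$ lie form a chain in $(A/A_{n-1})^m$. This chain has at most $(m+1)^{n-2}$ distinct members. So $e(Z_j)=1$ is needed for at most $2(m+1)^{n-2}$ indices $j$. By (3),
$$\dim A^m+1\ \ge\ (m+1)(\dim B^m+1)-2(m+1)^{n-2}.$$
The group $B$ is split, and $\Delta(n,m)+1=(m+1)(\Delta(n-1,m)+1)$. The result follows by induction on $n$. ∎

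### Proof of Theorem 2(b)

Let $n\ge3$ and $1\le k<m$. The closed subspace $\{1\}^k\times B^{m-k}$ of $B^m$ is homeomorphic to $B^{m-k}$. Take a chain of maximal length in it. Lemma 7 and Proposition 9(b), with $C=1$, give varieties for (3) with $e(Z_j)=m-k+1$ for $j\ge1$. Therefore
$$\dim A^m\ \ge\ m+k\dim B^{m-k}.\tag{4}$$

Now let $n\ge2$ and $k=\lfloor m/n\rfloor$. We may assume $k\ge1$. Apply (4) a total of $n-2$ times. This leaves the 2-rigid group $A/A_3$ and $m'=m-(n-2)k\ge2k$ variables. By Theorem 1(b),
$$\dim A^m\ \ge\ k^{n-2}\Delta(2,m')\ \ge\ k^{n-2}\,\frac{(m')^2}{2}\ \ge\ 2k^n .\qquad∎$$

## References

[BMR] G. Baumslag, A. Myasnikov, V. Remeslennikov, Algebraic geometry over groups I, *J. Algebra* 219 (1999), 16–79.

[HS] P. Hilton, U. Stammbach, *A Course in Homological Algebra*, Graduate Texts in Mathematics 4, Springer.

[KLM] P. Kropholler, P. Linnell, J. Moody, Applications of a new K-theoretic theorem to soluble group rings, *Proc. Amer. Math. Soc.* 104 (1988), 675–684.

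[MR] A. Myasnikov, N. Romanovskiy, Krull dimension of solvable groups, *J. Algebra* 324 (2010), 2814–2831. Section numbers refer to arXiv:0808.2932.

[Re] V. N. Remeslennikov, The dimension of algebraic sets over a free metabelian group, *Fundam. Prikl. Mat.* 7 (2001), 873–885.

[RR] V. N. Remeslennikov, N. S. Romanovskii, Irreducible algebraic sets in metabelian groups, *Algebra and Logic* 44 (2005), 336–347.

[RT] V. N. Remeslennikov, E. I. Timoshenko, Topological dimensions for $u$-groups, *Siberian Math. J.* 47 (2006), 341–354.

[R1] N. S. Romanovskii, Equational Noetherianness of rigid soluble groups, *Algebra i Logika* 48 (2009), 258–279.

[R2] N. S. Romanovskii, Irreducible algebraic sets over divisible decomposed rigid groups, *Algebra and Logic* 48 (2009), 449–464.

[R3] N. S. Romanovskii, Irreducibility of an affine space in algebraic geometry over a group, *Algebra and Logic* 52 (2013), 262–265.

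[R4] N. S. Romanovskii, Rigid solvable groups. Algebraic geometry and model theory, in *Groups and Model Theory: GAGTA Book 2*, De Gruyter, 2021, 193–229.

[R5] N. S. Romanovskii, Divisible rigid groups. Morley rank, *Algebra and Logic* 61 (2022), 207–224.

[R6] N. S. Romanovskii, Morley rank of a definable set over a divisible rigid group, *Internat. J. Algebra Comput.* (2026), doi:10.1142/S021819672640014X.
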